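\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{announcedinner}{Theorem}
\newenvironment{announced}[1]
  {\renewcommand{\theannouncedinner}{#1}\announcedinner}
  {\endannouncedinner}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\newcommand{\free}[1]{\mathsf{Free}(#1)}
\newcommand{\finfree}[1]{\mathsf{Free}(#1)^{fin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
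\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A dichotomy for all hereditary classes of countable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C57; Secondary 03D35, 05C60, 05C63, 20B27}
\keywords{Forbidden induced subgraphs, bi-interpretability, automorphism groups, random graph, undecidability}

\begin{abstract}
Let $\free\cS$ be the class of countable graphs with no induced subgraph in a given set $\cS$ of finite graphs. Cipriani, Fokina, Harrison-Trainor, Ko and Rossegger determined when this class is on top for effective bi-interpretability in the case where $\cS$ has one element. We do so for every $\cS$, finite or infinite. The class is on top for effective, or equivalently infinitary, bi-interpretability exactly when it contains a graph obtained from an evenly subdivided infinite clique, or from its line graph, by complementing the edges within and between some levels. In every other case, no member of the class has the automorphism group of the random graph. For finite $\cS$ the criterion is computably enumerable, and we show that no decidable criterion exists. The equivalence of the effective, infinitary and group-theoretic conditions extends to binary relational structures and fails for ternary ones.
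\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a set $\cS$ of finite graphs, we write
\[\free\cS=\{\cH : \text{no member of $\cS$ embeds into $\cH$ as an induced subgraph}\}.\]
Classes of this form are called hereditary. To show that one of them is as complicated as the class of all graphs, one codes arbitrary graphs into it, and the same few codings come up again and again. Subdividing every edge produces a bipartite graph. Making the original vertices into a clique then produces a split graph, while taking the line graph instead produces a claw-free graph. All three are instances of what we call a \emph{coding scheme} (Definition~\ref{def:scheme}). A scheme $\p$ replaces each edge of a graph $\cD$ by a path of a fixed length and optionally passes to the line graph. It then sorts the vertices into levels by their distance from the vertices of $\cD$, and complements the edges inside some levels and between some pairs of levels. We denote the result by $\p(\cD)$.

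For finite graphs, the usual test of complexity is whether the isomorphism problem of the class is GI-complete. With one forbidden graph $\cG$, the problem is in $\mathsf P$ if $\cG$ embeds into the four-vertex path $\cP_4$ and is GI-complete otherwise~\cite{BC}. Two forbidden graphs already require a long case analysis. Schweitzer~\cite{Schweitzer} settled all but finitely many pairs, and Bonamy et al.~\cite{Bonamy} reduced the number of remaining pairs to six.

For countable graphs, the strongest test is whether the class is on top for effective bi-interpretability. Cipriani, Fokina, Harrison-Trainor, Ko and Rossegger~\cite{CFHKR} proved that $\free{\{\cG\}}$ is on top if and only if $\cG$ does not embed into $\cP_4$. For the negative half they use the decomposition trees of cographs to show that no cograph has automorphism group $\bZ_3$. They also show that the classes $\free{\{\cG\}}$ which are not on top are $\Sigma$-small, that is, realize only countably many existential types.

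Neither obstruction accounts for the general case. The class $\free{\{\cK_3,\cK_{1,3}\}}$ is not on top (Corollary~\ref{cor:sparse}), yet disjoint unions of cycles show that it is not $\Sigma$-small. The graphs of maximum degree three are not on top either, although they realize every finite group~\cite{Frucht}. Our main result is that a single infinite group detects every failure, and that coding schemes account for every success. Let $\cR$ denote the countable random graph and $\cK_\omega$ the countably infinite clique.

\begin{announced}{\ref{thm:main}}
For every set $\cS$ of finite graphs, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\free\cS$ is on top for effective bi-interpretability;
\item $\free\cS$ is on top for infinitary bi-interpretability;
\item the automorphism group of every countable structure is isomorphic to that of a member of $\free\cS$;
\item $\Aut(\cH)\cong\Aut(\cR)$, as abstract groups, for some $\cH\in\free\cS$;
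\item $\p(\cK_\omega)\in\free\cS$ for some coding scheme $\p$.
\end{enumerate}
\end{announced}

\noindent The set $\cS$ need not be finite, or even computable. The two sides of the dichotomy are shown in Table~\ref{table}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|}\hline
Combinatorics & Automorphism groups & Computable structure theory\\ \hline
some $\p(\cK_\omega)$ is in $\free\cS$ & all of them occur & on top for effective bi-interpretability\\ \hline
no $\p(\cK_\omega)$ is in $\free\cS$ & $\Aut(\cR)$ does not occur & not on top for infinitary bi-interpretability\\ \hline
\end{tabular}
\smallskip
\caption{\label{table}Every hereditary class satisfies exactly one of the two rows.}
\end{table}

The criterion of~\cite{CFHKR} can be checked by looking at the forbidden graph, whereas (v) asks for a search through schemes of unbounded length. One would like to have a finite test for every finite $\cS$. There is none.

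\begin{announced}{\ref{thm:undecidable}}
The set of finite $\cS$ for which $\free\cS$ is on top for effective bi-interpretability is computably enumerable and Turing complete.
\end{announced}

One may also ask how much depends on the structures being graphs. Theorem~\ref{thm:arity} shows that (i)--(iv) remain equivalent for hereditary classes in every finite relational signature of arity at most two, and that (i) and (ii) come apart in arity three. We do not classify the hereditary classes that are $\Sigma$-small, or those that are on top for Borel reducibility.

The graphs $\p(\cD)$ themselves are not new. Schemes without the line graph step are essentially Schweitzer's simple path encodings, which he proved to yield GI-complete classes~\cite{Schweitzer}. Dreier, Eleftheriadis, M\"ahlmann, McCarty, Pilipczuk and Toru\'nczyk~\cite{DEMMPT} showed that partially complemented subdivided cliques and their line graphs are, in essence, the obstructions to monadic stability for edge-stable classes of finite graphs; see also~\cite{DMT}. They also undo the complementations by existential formulas in order to interpret all finite graphs. Our Lemma~\ref{lem:decode} is a statement of the same kind, in the form needed for a bi-interpretation. The main new step is the implication from (iv) to (v), which extracts such a graph from an automorphism group. It uses the idea of subtracting the generic adjacency and studying the components that remain, which comes from the theory of monadic stability~\cite{BS,PT}. No result of these papers is needed in our proofs. For an earlier undecidability theorem about finitely many forbidden induced subgraphs, concerning the joint embedding property, see Braunfeld~\cite{Braunfeld}.

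Section~\ref{sec:prel} fixes notation and defines coding schemes. Section~\ref{sec:constrained} proves that (iv) implies (v), and Section~\ref{sec:rich} completes the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:undecidable} and~\ref{sec:arity} treat undecidability and other signatures.

\section{Notation and background}\label{sec:prel}

Graphs are undirected and have no loops, and an \define{embedding} is an isomorphism onto an induced subgraph. We regard adjacency as a function $E(u,v)\in\bZ_2$, with $E(u,u)=0$. Members of $\free\cS$ are countably infinite, and $\finfree\cS$ is the corresponding class of finite graphs. In questions of computability, domains are identified with $\omega$.

We view a class of structures as a category whose arrows are the isomorphisms. A functor or a natural isomorphism is \define{computable} if it is given by Turing operators which take as oracles the atomic diagrams and isomorphisms involved. As in~\cite{CFHKR}, we work with the functorial form of bi-interpretability, due to Harrison-Trainor, Melnikov, Miller and Montalb\'an.

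\begin{definition}[\cite{HMMM,HMM}]\label{def:ontop}
A class $\bC$ \define{reduces} to a class $\bD$ by effective bi-interpretability if there are
\begin{enumerate}
\item a computable functor $\Phi\colon\bC\to\bD$,
\item a computable functor $\Psi$ from the isomorphism closure of $\Phi(\bC)$ to $\bC$, and
\item computable natural isomorphisms $\Lambda_\cA\colon\Psi\Phi(\cA)\to\cA$ and $\Gamma_\cM\colon\Phi\Psi(\cM)\to\cM$ with $\Phi(\Lambda_\cA)=\Gamma_{\Phi(\cA)}$ and $\Psi(\Gamma_\cM)=\Lambda_{\Psi(\cM)}$.
\end{enumerate}
The class $\bD$ is \define{on top for effective bi-interpretability} if every Borel class of countable structures reduces to it. With Borel operators in place of Turing operators, we obtain the notion of being \define{on top for infinitary bi-interpretability}.
\end{definition}

In either version $\Phi$ is an equivalence of categories onto its image, so $\Aut(\Phi(\cA))\cong\Aut(\cA)$. Reductions compose and the class of all graphs is on top~\cite{HMMM}, so to show that $\bD$ is on top it is enough to reduce graphs to it.

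We write $S_\infty$ for the group of all permutations of $\omega$. The following statement is known as the strong small index property. For $S_\infty$ it is due to Dixon, Neumann and Thomas~\cite{DNT}. For $\Aut(\cR)$ it is due to Cameron~\cite{Cameron}, building on Hodges, Hodkinson, Lascar and Shelah~\cite{HHLS}.

\begin{theorem}\label{thm:ssip}
Let $\Sigma$ be $S_\infty$ acting on $\omega$, or $\Aut(\cR)$ acting on $\cR$. Every subgroup of countable index in $\Sigma$ lies between the pointwise stabilizer and the setwise stabilizer of some finite set.
\end{theorem}

For a graph $\cD$ and $\ell\geq2$, let $\cD_\ell$ be obtained by replacing each edge of $\cD$ by a path with $\ell$ edges, and let $L(\cD_\ell)$ be its line graph. The \define{level} of a vertex of $\cD_\ell$ is its distance to the nearest vertex of $\cD$. The level of a vertex of $L(\cD_\ell)$, that is, of an edge of $\cD_\ell$, is the smaller of the levels of its ends. We write $\lambda(u)$ for the level of $u$.

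\begin{definition}\label{def:scheme}
A \define{coding scheme} $\p$ consists of a \define{type}, which is either \emph{subdivision} or \emph{line}, a \define{length} $\ell\geq2$, and a symmetric matrix $\phi$ over $\bZ_2$ indexed by the possible levels. The \define{skeleton} $\cB_\p(\cD)$ is $\cD_\ell$ or $L(\cD_\ell)$, according to the type. If $B$ is its adjacency function, then $\p(\cD)$ is the graph on the same vertices with
\[E(u,v)=B(u,v)+\phi(\lambda(u),\lambda(v))\qquad(u\neq v).\]
\end{definition}

If $\cD$ is a subgraph of $\cD'$, induced or not, then $\cB_\p(\cD)$ is an induced subgraph of $\cB_\p(\cD')$ with the same levels. Hence $\p(\cD)$ embeds into $\p(\cK_\omega)$ for every countable graph $\cD$.

\section{\texorpdfstring{$\free\cS$}{Free(S)} that are structurally constrained}\label{sec:constrained}

We show that a very symmetric graph which contains no $\p(\cK_\omega)$ falls into pieces that can be permuted independently. This is incompatible with having the automorphism group of $\cR$.

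Fix a countable graph $\cH$ and a nontrivial action of $\Sigma=S_\infty$ on $\cH$ by automorphisms. To keep them apart from vertices, we call the points permuted by $S_\infty$ \define{atoms}. For a finite set $F$ of atoms, let $\Sigma_F$ be its pointwise stabilizer. By Theorem~\ref{thm:ssip}, the stabilizer of a vertex $v$ lies between the pointwise and setwise stabilizers of a finite set $s(v)$, the \define{support} of $v$. This set is the union of the finite orbits of the stabilizer on atoms. So it is unique, and $s(\sigma v)=\sigma s(v)$. The vertex $\sigma v$ depends only on the restriction of $\sigma$ to $s(v)$. Put $s_F(v)=s(v)\setminus F$.

Given vertices $u,v$, consider the pairs $(u',v')\in\Sigma_Fu\times\Sigma_Fv$ with $s_F(u')\cap s_F(v')=\emptyset$. Such pairs exist, and $\Sigma_F$ is transitive on them, because two finite partial injections with disjoint domains and disjoint ranges extend to a common permutation. Thus $E(u',v')$ has the same value for all these pairs. We call this value the \define{generic adjacency} $E_F(u,v)$. It depends only on the $\Sigma_F$-orbits of $u$ and $v$.

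Let $\cH_F$ be the graph on the vertices of $\cH$ in which distinct $u,v$ are adjacent when $E(u,v)\neq E_F(u,v)$. It is invariant under $\Sigma_F$, and
\begin{equation}\label{eq:overlap}
\text{if $u$ and $v$ are adjacent in $\cH_F$, then } s_F(u)\cap s_F(v)\neq\emptyset.
\end{equation}

\begin{definition}
A \define{knot} is a pair $(F,X)$, where $F$ is a finite set of atoms and $X$ is a finite set of at least two vertices, such that $X$ is connected in $\cH_F$ and $\bigcap_{x\in X}s_F(x)=\emptyset$.
\end{definition}

\begin{lemma}\label{lem:noknot}
If there is no knot, then $\cH$ has two nontrivial automorphisms such that no vertex is moved by both.
\end{lemma}

\begin{proof}
Since the action is nontrivial, some vertex $v$ has nonempty support. Let $C$ be its component in $\cH_\emptyset$ and put $s(C)=\bigcap_{x\in C}s(x)$. If $s(C)$ were empty then, as $s(v)$ is finite, the supports of finitely many vertices of $C$ would have empty intersection. A finite connected subset of $C$ containing these vertices and $v$ would then give a knot. So $s(C)$ is finite and nonempty.

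Choose an involution $\sigma\in\Sigma$ which moves $s(C)$ to a set disjoint from it. Then $\sigma C$ is a component different from $C$. Let $g$ agree with $\sigma$ on $C\cup\sigma C$ and with the identity elsewhere. The map $g$ permutes the components and preserves $E$ inside each of them. Between different components we have $E=E_\emptyset$, and $g$ preserves $E_\emptyset$ because it keeps each vertex in its $\Sigma$-orbit. Hence $g$ is a nontrivial automorphism of $\cH$.

Now choose $\tau\in\Sigma$ which moves $s(C)\cup\sigma s(C)$ to a set disjoint from it. The components $C,\sigma C,\tau C,\tau\sigma C$ are distinct, so $g$ and $\tau g\tau^{-1}$ are as required.
\end{proof}

\begin{lemma}\label{lem:knot}
If there is a knot, then $\p(\cK_\omega)$ embeds into $\cH$ for some coding scheme $\p$.
\end{lemma}

\begin{proof}
Choose a knot $(F,X)$ for which $U=\bigcup_{x\in X}s_F(x)$ is as small as possible. By~\eqref{eq:overlap}, the sets $s_F(x)$ with $x\in X$ are nonempty. Their intersection is empty, so $U$ contains two distinct atoms $a,b$. For $x,y\in X$, possibly equal, put
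\[\rho(x,y)=E_{F\cup\{a\}}(x,y)+E_F(x,y),\qquad \kappa(x,y)=E_{F\cup\{b\}}(x,y)+E_F(x,y).\]
Let $X_\rho$ be the set of $x\in X$ such that $\rho(x,y)\neq0$ for some $y\in X$, and define $X_\kappa$ in the same way.

By minimality, $(F\cup\{a\},X)$ is not a knot, so $X$ is not connected in $\cH_{F\cup\{a\}}$. Thus some $x,y\in X$ are adjacent in $\cH_F$ but not in $\cH_{F\cup\{a\}}$, which gives $\rho(x,y)\neq0$. So $X_\rho$ is nonempty, and so is $X_\kappa$. Moreover,
\begin{equation}\label{eq:contains}
x\in X_\rho\text{ implies }a\in s(x),\qquad x\in X_\kappa\text{ implies }b\in s(x).
\end{equation}
Indeed, suppose that $a\notin s(x)$. Given $y$, take $y'\in\Sigma_{F\cup\{a\}}y$ with $s_{F\cup\{a\}}(y')\cap s(x)=\emptyset$. Then both $E_{F\cup\{a\}}(x,y)$ and $E_F(x,y)$ equal $E(x,y')$. The argument for $b$ is the same.

\step{A shortest path.}
Let $x_1,\dots,x_r$, where $r\geq1$, be a shortest path from $X_\rho$ to $X_\kappa$ in the graph that $\cH_F$ induces on $X$. It is an induced path, only $x_1$ lies in $X_\rho$, and only $x_r$ lies in $X_\kappa$. We claim that
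\begin{equation}\label{eq:big}
s_F(x_t)\not\subseteq\{a\}\quad\text{and}\quad s_F(x_t)\not\subseteq\{b\}\qquad(1\leq t\leq r).
\end{equation}
Suppose that $s_F(x_t)\subseteq\{a\}$. Then $t<r$ by~\eqref{eq:contains}. Since $s_{F\cup\{a\}}(x_t)$ is empty, we have
\[E_{F\cup\{a\}}(x_t,x_{t+1})=E(x_t,x_{t+1})\neq E_F(x_t,x_{t+1}).\]
So $x_{t+1}\in X_\rho$, a contradiction. The second half of~\eqref{eq:big} is symmetric.

\step{An array of copies of $X$.}
Let $I$ be the disjoint union of $\omega$ and the set $[\omega]^2$ of edges of $\cK_\omega$. Take pairwise distinct atoms $a_i,b_j,c_{ij}$ outside $F$, for $i,j\in I$ and $c\in U\setminus\{a,b\}$. Choose $\sigma_{ij}\in\Sigma_F$ which sends $a$ to $a_i$, $b$ to $b_j$, and each $c\in U\setminus\{a,b\}$ to $c_{ij}$. Write $x^{ij}=\sigma_{ij}x$. For $x,y\in X$, if the vertices $x^{ij}$ and $y^{i'j'}$ are distinct, then they are adjacent in $\cH_F$ exactly in the following cases:
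\begin{enumerate}[label=(\alph*)]
\item $i=i'$, $j=j'$, and $x,y$ are adjacent in $\cH_F$;
\item $i=i'$, $j\neq j'$, and $\rho(x,y)\neq0$;
\item $i\neq i'$, $j=j'$, and $\kappa(x,y)\neq0$.
\end{enumerate}
When both indices agree this is the invariance of $\cH_F$, and when both differ it follows from~\eqref{eq:overlap}. If $i=i'$ and $j\neq j'$, then $\tau=\sigma_{ij}^{-1}\sigma_{ij'}$ lies in $\Sigma_{F\cup\{a\}}$ and $s(x)\cap s(\tau y)\subseteq F\cup\{a\}$. Hence $E(x^{ij},y^{ij'})=E(x,\tau y)=E_{F\cup\{a\}}(x,y)$, which gives (b). Case (c) is symmetric.

\step{The induced subgraph.}
We select the following vertices.
\begin{itemize}
\item We take $x_t^{ie}$ whenever $1\leq t\leq r$ and $i\in e\in[\omega]^2$.
\item If $\rho(x_1,x_1)=0$, we fix $y\in X$ with $\rho(x_1,y)\neq0$ and take $y^{ii}$ for each $i\in\omega$.
\item If $\kappa(x_r,x_r)=0$, we fix $z\in X$ with $\kappa(x_r,z)\neq0$ and take $z^{ee}$ for each $e\in[\omega]^2$.
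\end{itemize}
These vertices are pairwise distinct. By~\eqref{eq:big}, $s_F(x_t^{ie})$ is contained in $\sigma_{i'j'}U$ only when $(i',j')=(i,e)$, so $x_t^{ie}$ differs from every other vertex on the list. By~\eqref{eq:contains}, the sets $s_F(y^{ii})$ and $s_F(z^{ee})$ are nonempty, and they are pairwise disjoint.

By (a)--(c) and the choice of the path, the edges of $\cH_F$ among the selected vertices are exactly the following. Each sequence $x_1^{ie},\dots,x_r^{ie}$ is a path. For fixed $i$, the vertices $x_1^{ie}$ are all joined to $y^{ii}$ if $y$ is used, and form a clique otherwise. For $e=\{i,j\}$, the vertices $x_r^{ie}$ and $x_r^{je}$ are both joined to $z^{ee}$ if $z$ is used, and to each other otherwise.

So if $y$ is used, this graph is $(\cK_\omega)_{2r+2}$ or $(\cK_\omega)_{2r+1}$. If not, it is $L((\cK_\omega)_{2r+1})$ or $L((\cK_\omega)_{2r})$. Each level consists of the selected copies of one of $y,x_1,\dots,x_r,z$, and so lies in a single $\Sigma_F$-orbit. Therefore $E_F(u,v)$ is a function $\phi$ of the levels of $u$ and $v$. The subgraph of $\cH$ induced on the selected vertices is $\p(\cK_\omega)$ for the scheme $\p$ with this skeleton and this matrix.
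\end{proof}

The first assertion of the next lemma is well known and goes back to Henson~\cite{Henson}.

\begin{lemma}\label{lem:random}
The group $\Aut(\cR)$ has a subgroup isomorphic to $S_\infty$. In every nontrivial action of $\Aut(\cR)$ on a countable set, and for all $g,h\in\Aut(\cR)\setminus\{1\}$, infinitely many points are moved by both $g$ and $h$.
\end{lemma}

\begin{proof}
Start with the edgeless graph on $\omega$. At each of $\omega$ stages add, for every finite set of existing vertices, a new vertex joined to exactly that set. The union has the extension property, so it is $\cR$, and the action of $S_\infty$ extends canonically through the stages.

For the second assertion, let $v$ be a point not fixed by the whole group. By Theorem~\ref{thm:ssip}, its stabilizer preserves a nonempty finite set $A$ of vertices of $\cR$. Pick vertices $x\neq gx$ and $x'\neq hx'$. By the extension property, infinitely many vertices $y$ are adjacent to exactly one of $x,gx$ and to exactly one of $x',hx'$. Each such $y$ is moved by both $g$ and $h$. By the extension property and homogeneity, there is $\sigma\in\Aut(\cR)$ such that $\sigma A$ contains $y$ but neither $gy$ nor $hy$. Neither $g$ nor $h$ preserves $\sigma A$, so both move $\sigma v$. As $y$ varies we obtain infinitely many sets $\sigma A$, and hence infinitely many points $\sigma v$.
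\end{proof}

\begin{theorem}\label{thm:extract}
If $\cH$ is a countable graph with $\Aut(\cH)\cong\Aut(\cR)$, then $\p(\cK_\omega)$ embeds into $\cH$ for some coding scheme $\p$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:random}, $S_\infty$ acts faithfully on $\cH$, and any two nontrivial automorphisms of $\cH$ move a common vertex. So there is a knot by Lemma~\ref{lem:noknot}, and Lemma~\ref{lem:knot} applies.
\end{proof}

\section{\texorpdfstring{$\free\cS$}{Free(S)} that are structurally rich}\label{sec:rich}

To turn a coding scheme into a bi-interpretation we must recover the skeleton from $\p(\cD)$ without being told the levels. One large clique in $\cD$ is enough for this.

\begin{lemma}\label{lem:decode}
For every coding scheme $\p$ there is $n\geq10$ such that, whenever $\cD$ contains $\cK_n$, every embedding $f\colon\p(\cD)\to\p(\cD')$ is also an embedding $\cB_\p(\cD)\to\cB_\p(\cD')$.
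\end{lemma}

\begin{proof}
Let $B(u,v)$ be the adjacency of $u,v$ in $\cB_\p(\cD)$, and let $B'(u,v)$ be the adjacency of $fu,fv$ in $\cB_\p(\cD')$. Put
\[\delta(u,v)=\phi(\lambda(u),\lambda(v))+\phi(\lambda(fu),\lambda(fv)).\]
Since $f$ is an embedding, $B'(u,v)=B(u,v)+\delta(u,v)$ for $u\neq v$. We must show that $\delta=0$.

Order the vertices of the clique. Colour each of its edges by the sequence of values $\lambda(fz)$, where $z$ runs along the corresponding path of the skeleton, starting from the smaller end. By Ramsey's theorem, if $n$ is large enough in terms of $\p$, there is a homogeneous set of ten vertices. For $1\leq i,j\leq5$, let $z_t^{ij}$ be the vertex in position $t$ on the path from the $i$th of the five smaller vertices to the $j$th of the five larger ones. Let $Z$ be the set of all $z_t^{ij}$, and abbreviate $z_t^{ii}$ to $z_t^i$.

The levels $\lambda_t=\lambda(z_t^{ij})$ and $\pi_t=\lambda(fz_t^{ij})$ depend only on $t$. So we may write $\delta(u,t)$ for $\delta(u,z_t^{ij})$, and similarly $\delta(s,t)$. Note that $z_s^i$ and $z_t^j$ are distinct and not $B$-adjacent when $i\neq j$. We first prove that
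\begin{equation}\label{eq:delta}
\delta(u,t)=0\quad\text{for every vertex $u$ and every position $t$.}
\end{equation}

\step{Subdivision type.}
If $\delta(s,t)\neq0$, then $z_s^1,z_t^2,z_s^3,z_t^4$ is a $4$-cycle of $B'$, whereas $\cD'_\ell$ has no $4$-cycle. So~\eqref{eq:delta} holds for $u\in Z$, and $B'=B$ on $Z$. Now suppose that $u\notin Z$ and $\delta(u,t)\neq0$. The vertex $u$ has at most two $B$-neighbours in $Z$, so it is $B'$-adjacent to at least three of $z_t^1,\dots,z_t^5$. Each of these has at least two further $B'$-neighbours in $Z$. This is impossible, since no two vertices of degree at least three are adjacent in $\cD'_\ell$.

\step{Line type.}
The graph $\cD_\ell$ has no triangles, and each of its edges has an end of degree two. The same is true of $\cD'_\ell$. Hence $B$ and $B'$ both satisfy:
\begin{itemize}
\item[(N)] the neighbours of any vertex induce the disjoint union of a clique and at most one further vertex.
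\end{itemize}
Suppose that $\delta(s,t)\neq0$. Then $z_t^2,z_t^3,z_t^4$ are $B'$-neighbours of $z_s^1$. By (N) they are not independent, so $\delta(t,t)\neq0$. Thus $v=z_t^1$, $z_t^3$ and $z_t^4$ form a $B'$-triangle.

The vertex $v$ has two $B$-neighbours among the vertices $z_{t'}^{ij}$ with $i,j\leq2$. Let $w$ be either of them. If $\delta(w,t)\neq0$, then $w$ is $B'$-adjacent to $z_t^3$ and $z_t^4$, and (N) at $z_t^3$ shows that $\{v,w,z_t^3,z_t^4\}$ is a $B'$-clique. Hence
\begin{equation}\label{eq:clique}
B'(w,v)=B'(w,z_t^3).
\end{equation}
But the two sides of~\eqref{eq:clique} differ by $B(w,v)\neq0$. So $\delta(w,t)=0$, and $w$ is $B'$-adjacent to $v$ but to neither of $z_t^3,z_t^4$. As there are two such vertices $w$, this contradicts (N) at $v$. So~\eqref{eq:delta} holds for $u\in Z$.

Now suppose that $u\notin Z$ and $\delta(u,t)\neq0$. The vertices $z_t^1,\dots,z_t^5$ are independent in both $B$ and $B'$, and each is adjacent to $u$ in $B$ or in $B'$. So three of them are adjacent to $u$ in the same graph, contrary to (N). This proves~\eqref{eq:delta}.

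\step{Arbitrary pairs.}
For levels $\mu,\nu$, write $\mu\equiv\nu$ if they index equal rows, and hence equal columns, of $\phi$. By~\eqref{eq:delta}, $\phi(\lambda(u),\lambda_t)=\phi(\lambda(fu),\pi_t)$ for all $u$ and $t$. Every level has the form $\lambda_t$, so
\[\lambda(fu)\equiv\lambda(fv)\quad\text{implies}\quad\lambda(u)\equiv\lambda(v).\]
In particular the $\pi_t$ meet at least as many $\equiv$-classes as the $\lambda_t$, and so they meet all of the finitely many classes. Given vertices $u,v$, choose $t$ with $\pi_t\equiv\lambda(fv)$. Then $\lambda_t\equiv\lambda(v)$, and so $\delta(u,v)=\delta(u,t)=0$.
\end{proof}

The next lemma takes care of the formal part of Definition~\ref{def:ontop}.

\begin{lemma}\label{lem:functor}
Let $\Phi$ be a computable functor from the class of graphs to a class $\bD$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item every isomorphism $f\colon\Phi(\cG)\to\Phi(\cG')$ is $\Phi(g)$ for a unique isomorphism $g\colon\cG\to\cG'$, and $g$ is uniformly computable from $\cG$, $\cG'$ and $f$;
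\item from any copy $\cM$ of a structure in the range of $\Phi$, we can uniformly compute a graph $\Psi(\cM)$ and an isomorphism $\Gamma_\cM\colon\Phi\Psi(\cM)\to\cM$.
\end{enumerate}
Then $\bD$ is on top for effective bi-interpretability. If the hypotheses hold relative to a fixed oracle, then $\bD$ is on top for infinitary bi-interpretability.
\end{lemma}

\begin{proof}
For $f\colon\cM\to\cM'$, use (a) to define $\Psi(f)$ by $\Phi\Psi(f)=\Gamma_{\cM'}^{-1}f\,\Gamma_\cM$. Likewise define $\Lambda_\cG$ by $\Phi(\Lambda_\cG)=\Gamma_{\Phi(\cG)}$. Both are computable, and $\Gamma$ is natural by definition. It remains to check that $\Psi$ is a functor, that $\Lambda$ is natural, and that $\Psi(\Gamma_\cM)=\Lambda_{\Psi(\cM)}$. Each of these identities holds after applying $\Phi$, by the two defining equations, and so holds by the uniqueness in (a). For the last assertion, Turing operators with a fixed oracle are Borel.
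\end{proof}

\begin{theorem}\label{thm:main}
For every set $\cS$ of finite graphs, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\free\cS$ is on top for effective bi-interpretability;
\item $\free\cS$ is on top for infinitary bi-interpretability;
\item the automorphism group of every countable structure is isomorphic to that of a member of $\free\cS$;
\item $\Aut(\cH)\cong\Aut(\cR)$, as abstract groups, for some $\cH\in\free\cS$;
\item $\p(\cK_\omega)\in\free\cS$ for some coding scheme $\p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) follow from Definition~\ref{def:ontop} and the remark after it, and (iv)$\Rightarrow$(v) is Theorem~\ref{thm:extract}. Assume (v). Let $\ell$ be the length of $\p$, and let $n$ be given by Lemma~\ref{lem:decode}.

\step{Definition of $\Phi$.}
Fix a finite connected rigid graph $\cA$ which contains $\cK_n$ and has minimum degree at least three. For instance, take the complement of the tree formed by three paths of lengths $1$, $2$ and $2n$ from a common vertex. Given a graph $\cG$, form $\cG^\flat$ from the vertex set of $\cG$ by joining each pair of vertices by a new path, of length two if they are adjacent in $\cG$ and of length three if they are not. Put
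\[\Phi(\cG)=\p(\cA\sqcup\cG^\flat).\]
This graph embeds into $\p(\cK_\omega)$, so it lies in $\free\cS$. An isomorphism $\cG\to\cG'$ extends along the added paths, and by the identity on $\cA$. This makes $\Phi$ a computable functor. We verify the hypotheses of Lemma~\ref{lem:functor}. Let $\cM$ be a copy of some $\Phi(\cG)$.

\step{Recovering the skeleton.}
Given $u,v\in\cM$, search for a finite graph $\cD$ containing $\cK_n$ and an embedding of $\p(\cD)$ into $\cM$ whose range contains $u$ and $v$. The search succeeds. By Lemma~\ref{lem:decode}, $u$ and $v$ are adjacent in the skeleton exactly when their preimages are adjacent in $\cB_\p(\cD)$. So $\cM$ uniformly computes its skeleton, which is a copy of $\cB_\p(\cA)\sqcup\cB_\p(\cG^\flat)$. From here on, adjacency refers to the skeleton.

A \define{hub} is a singleton $\{v\}$ with $v$ of degree at least three if $\p$ has subdivision type, and a maximal clique of size at least three if $\p$ has line type. The hubs correspond to the vertices of $\cA$ and of $\cG$. An automorphism of $\cB_\p(\cA)$ permutes the hubs and the paths between them, so $\cB_\p(\cA)$ is rigid. It is also connected and has an induced cycle of length $3\ell$. The graph $\cB_\p(\cG^\flat)$ has no such cycle, because $(\cG^\flat)_\ell$ has girth at least $6\ell$. Hence the finite graph $\cB_\p(\cA)$ has exactly one embedding into the skeleton. We find it by search and set its image aside.

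\step{Recovering the graph.}
In the remaining part, lying in a hub is an existential property. Two vertices with this property lie in the same hub exactly when they are equal or adjacent. So we can list the hubs without repetition. Membership in a listed hub is decidable: for the line type, fix a triangle in the hub and ask whether the vertex is adjacent to at least two of its corners.

Any two hubs are joined by exactly one path with at most $3\ell+1$ vertices that meets them only in its ends, since a path through a third hub has at least $4\ell$ vertices. Call this path their \define{thread}. It can be found by search, and it has at most $2\ell+1$ vertices exactly when the corresponding vertices of $\cG$ are adjacent. This defines a graph $\Psi(\cM)$ on the list of hubs. The threads cover $\cB_\p(\cG^\flat)$. Matching them vertex by vertex, and using the embedding of $\cB_\p(\cA)$, we compute an isomorphism $\Gamma_\cM$ between the skeletons of $\Phi\Psi(\cM)$ and $\cM$. It preserves levels, so it is an isomorphism $\Phi\Psi(\cM)\to\cM$. This proves (b).

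Finally, by Lemma~\ref{lem:decode} an isomorphism $f\colon\Phi(\cG)\to\Phi(\cG')$ is an isomorphism of the skeletons. So it is the identity on $\cB_\p(\cA)$, and it maps hubs to hubs and threads to threads. Its action on the hubs is the unique isomorphism $g$ with $f=\Phi(g)$, and this action is computable from $f$. This proves (a).
\end{proof}

From now on we say that $\free\cS$ is \define{on top} if these conditions hold. For sparse classes the criterion takes a simpler form.

\begin{corollary}\label{cor:sparse}
Suppose that no member of $\free\cS$ contains $\cK_{\omega,\omega}$ as a subgraph, induced or not. Then $\free\cS$ is on top if and only if it contains $(\cK_\omega)_\ell$ for some $\ell\geq2$. In particular, the planar graphs, the graphs excluding a fixed finite minor, and the graphs of degree at most $d$ are not on top.
\end{corollary}

\begin{proof}
If $\p$ has line type or a nonzero matrix, then $\p(\cK_\omega)$ contains $\cK_{\omega,\omega}$ as a subgraph. The listed classes contain neither a graph with such a subgraph nor any $(\cK_\omega)_\ell$.
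\end{proof}

For one forbidden graph, the classes found to be on top in~\cite{CFHKR} are those known to be GI-complete. One direction of this correspondence holds in general.

\begin{corollary}
If $\free\cS$ is on top, then $\finfree\cS$ is GI-complete. The converse fails for some infinite $\cS$.
\end{corollary}

\begin{proof}
On finite graphs with at least four vertices, the map $\Phi$ from the proof of Theorem~\ref{thm:main} is computable in polynomial time. The same argument shows that it preserves and reflects isomorphism.

For the converse we use the usual padding example. Let $\cS$ consist of the finite graphs which do not embed into any $(\cG^\flat)_{|\cG|}$ with $4\leq|\cG|<\omega$. The map $\cG\mapsto(\cG^\flat)_{|\cG|}$ shows that $\finfree\cS$ is GI-complete. No member of $\free\cS$ has a $4$-cycle, and only finitely many members of $\finfree\cS$ have a cycle of any given length. So no $(\cK_\omega)_\ell$ is in $\free\cS$, and Corollary~\ref{cor:sparse} applies.
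\end{proof}

\section{The dividing line is undecidable}\label{sec:undecidable}

We now show that finitely many forbidden graphs can force the matrix of a coding scheme to record a long computation.

A \define{tag system} consists of a finite alphabet with a distinguished halting letter, an initial word of length at least two, and a nonempty word $u(a)$ for each non-halting letter $a$. A step applies to a word of length at least two whose first letter $a$ is not the halting letter. It appends $u(a)$ and deletes the first two letters. The system \define{halts in $T$ steps} if $T$ steps lead from the initial word to a word of length at least two that begins with the halting letter. Cocke and Minsky~\cite{CM} showed how to simulate Turing machines by such systems, so the halting problem reduces to the question of whether a given tag system halts.

\begin{proposition}\label{prop:long}
From a tag system one can compute a number $k$ with the following property. If the system halts in $T$ steps, then there is a set $\cS$ of graphs with at most $k$ vertices such that $\free\cS$ is on top and every scheme $\p$ with $\p(\cK_\omega)\in\free\cS$ has length at least $T$.
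\end{proposition}

\begin{proof}
Rename the letters as $4,\dots,c-1$, and let the initial word have length $n_0+1$. Put
\[w=\bigl(n_0+5+\max_a|u(a)|\bigr)c,\qquad J=w\,5^{w+1},\qquad N=4J^w,\qquad k=N^2w.\]
Suppose that the system halts in $T$ steps. List the initial word and all appended letters in order, as $a_0a_1\cdots a_{n_T}$. The word after $m$ steps is then $a_{2m}\cdots a_{n_m}$, where $2m<n_m$ and $n_{m+1}=n_m+|u(a_{2m})|$.

\step{Definition of $\cS$.}
Let $h=(n_T+1)c$. For $0\leq j\leq n_T$, call the integer interval $[jc,(j+1)c)$ \define{block} $j$. Let $\q$ be the scheme of subdivision type and length $2h$ with the following matrix $\theta$ on the levels $0,\dots,h$. We put $\theta(s,t)=1$ exactly when $s=t$, or $\{s,t\}$ is one of
\begin{itemize}
\item the \define{marks} $\{jc,\,jc+3\}$ and $\{jc,\,jc+a_j\}$, for $0\leq j\leq n_T$;
\item the \define{links} $\{2mc+1,\,n_mc+2\}$, for $0\leq m\leq T$.
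\end{itemize}
The marks record the letters, and the links record the two ends of each word. The members of a mark differ by at least $3$ and by less than $c$, while those of a link differ by more than $c$. The first level of a block lies in exactly two of these pairs, and every other level lies in at most one.

Let $\cQ=\q(\cK_\omega)$. Each level of $\cQ$ is a clique, and the edges from any one level reach at most five levels, counting that level itself. So a ball of radius $r$ in $\cQ$ meets at most $5^r$ levels. Let $\cS$ be the set of graphs with at most $k$ vertices which do not embed into $\cQ$. Then $\cQ\in\free\cS$, so $\free\cS$ is on top.

\step{Unrolling an arbitrary scheme.}
Let $\p$ be a scheme with $\p(\cK_\omega)\in\free\cS$, of length $\ell$ and with matrix $\phi$. Let $\cD$ be the disjoint union of $N$ trees, each consisting of $N$ infinite rays from a centre. For $t\geq0$, let $x(i,j,t)$ be the vertex of $\cB_\p(\cD)$ in position $t$ along ray $j$ of tree $i$. For fixed $i$, the vertices $x(i,j,0)$ coincide if $\p$ has subdivision type, and form a clique of the skeleton if $\p$ has line type.

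The level of $x(i,j,t)$ depends only on $t$. Let $\psi(s,t)$ be the entry of $\phi$ at the levels of positions $s$ and $t$. For a set $W$ of at most $w$ positions, let $\cY_W$ be the subgraph of $\p(\cD)$ induced by the vertices with position in $W$. It has at most $k$ vertices, so it embeds into $\cQ$.

We claim that $\psi(0,0)=1$ or $\psi(1,1)=1$. Suppose not. If $\psi(0,1)=1$, then the vertices $x(i,1,1)$ with $i\geq2$ are independent and adjacent to $x(1,1,0)$. If $\psi(0,1)=0$, then the vertices $x(1,j,1)$ are independent and lie within distance two of $x(1,1,0)$ in $\cY_{\{0,1\}}$. Either way, a ball of radius two in $\cQ$ contains $N-1>25$ independent vertices. But such a ball is covered by $25$ cliques.

\step{Matching positions with levels of $\cQ$.}
Call $W$ \define{anchored} if $|W|\leq w$ and each maximal interval of $W$ contains a position $t$ with $\psi(t,t)=1$. We claim that for anchored $W$ there is $\pi\colon W\to\{0,\dots,h\}$ such that:
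\begin{enumerate}
\item $\psi(s,t)=\theta(\pi(s),\pi(t))$ for all $s,t\in W$;
\item on each interval of $W$, $\pi$ moves in steps of $\pm1$ and changes direction only at the values $0$ and $h$;
\item if $0,1\in W$, then $\p$ has subdivision type and $\pi(0)=0$.
\end{enumerate}

Fix an embedding $f\colon\cY_W\to\cQ$. If $s,s'\in W$ are consecutive, then each vertex in position $s$ has a neighbour in position $s'$. It lies on the same ray if $\psi(s,s')=0$, and can be taken in another tree otherwise. If $\psi(t,t)=1$, then any two vertices in position $t$ are at distance at most two. So the vertices belonging to one maximal interval of $W$ lie in a ball of radius $w+1$, and the range of $f$ meets at most $J$ levels.

Colour ray $j$ of tree $i$ by the function $t\mapsto\lambda(fx(i,j,t))$ on $W$. There are at most $J^w$ colours. Applying the pigeonhole principle twice, we find four trees, and three rays in each of them, which all have the same colour $\pi$.

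If (1) failed for $s,t$, take two vertices in position $s$ and two in position $t$ from these rays, one from each of the four trees. Their images would form a $4$-cycle in the skeleton $(\cK_\omega)_{2h}$ of $\cQ$, which is impossible. So (1) holds, and therefore $f$ is an embedding of skeletons on the twelve chosen rays. Now (2) holds because it is true of the levels along any path in $(\cK_\omega)_{2h}$. Finally, (3) holds because $(\cK_\omega)_{2h}$ has no triangles and its vertices of degree at least three have level $0$.

\step{Following the computation.}
We prove by induction on $m\leq T$ that
\begin{itemize}
\item[(A$_m$)] $\psi(s,t)=\theta(s,t)$ whenever $s,t<(n_m+1)c$ and $|s-t|<c$;
\item[(B$_m$)] $\psi(2mc+1,\,n_mc+2)=1$.
\end{itemize}
The set $[0,(n_0+1)c)$ is anchored, and (2) and (3) force $\pi$ to be the identity on it. This gives (A$_0$) and (B$_0$), and shows that $\p$ has subdivision type.

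Assume (A$_m$) and (B$_m$), where $m<T$. Let $W$ be the union of the two intervals
\[W_1=[2mc,(2m+3)c),\qquad W_2=[n_mc,(n_{m+1}+1)c),\]
which may overlap. It is anchored by (A$_m$). Take $\pi$ as above, and let $j$ be $2m$ or $n_m$. Inside block $j$ we have $\psi(t-1,t+1)=0$ by (A$_m$), so $\pi(t-1)\neq\pi(t+1)$ by (1). Hence $\pi$ is monotone on this block. By (A$_m$) and (1), the level $\pi(jc)$ is paired in $\theta$ with the two distinct levels $\pi(jc+3)$ and $\pi(jc+a_j)$. So $\pi(jc)=j'c$ for some block $j'$, the map $\pi$ is increasing on block $j$, and $a_{j'}=a_j$.

By (B$_m$), the two blocks obtained in this way are joined by a link. So $\pi$ sends blocks $2m$ and $n_m$ to blocks $2m'$ and $n_{m'}$ respectively, for some $m'\leq T$. Since $a_{2m'}=a_{2m}$ is not the halting letter, $m'<T$. Thus blocks $2m'+2$ and $n_{m'+1}$ exist and lie below $h$, and $n_{m'+1}-n_{m'}=n_{m+1}-n_m$. By (2), $\pi$ is a translation on each of $W_1$ and $W_2$.

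The blocks $n_{m'},\dots,n_{m'+1}$ and the blocks $n_m,\dots,n_{m+1}$ both spell the word $a_{n_m}u(a_{2m})$, so they carry corresponding marks. Every pair covered by (A$_{m+1}$) but not by (A$_m$) lies in $W_2$, so (1) gives (A$_{m+1}$). Applied to the link with index $m'+1$, it also gives (B$_{m+1}$).

\step{The length of $\p$.}
Positions $\ell-1$ and $\ell+1$ both have level $1$, so $\psi(\ell-1,\ell+1)=\psi(1,1)=1$. By (A$_T$), this is possible only if $\ell+1\geq h$. Since $h>T$, we get $\ell\geq T$.
\end{proof}

\begin{theorem}\label{thm:undecidable}
The set of finite $\cS$ for which $\free\cS$ is on top for effective bi-interpretability is computably enumerable and Turing complete.
\end{theorem}

\begin{proof}
A graph with $k$ vertices embeds into $\p(\cK_\omega)$ exactly when it embeds into $\p(\cK_{2k})$. So for finite $\cS$ we can decide whether $\p(\cK_\omega)\in\free\cS$, and the set is computably enumerable by Theorem~\ref{thm:main}.

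With this set as an oracle, we can decide whether a tag system halts. Compute $k$ as in Proposition~\ref{prop:long}, and list the finitely many sets $\cS$ of isomorphism types of graphs with at most $k$ vertices. For each $\cS$ such that $\free\cS$ is on top, search for a scheme that witnesses this. Let $\ell$ be the greatest length of the schemes found. If the system halts at all, then it halts in at most $\ell$ steps.
\end{proof}

In particular, no computable function of a finite set $\cS$ bounds the length of the scheme in Theorem~\ref{thm:main}(v).

\section{Classes of relational structures}\label{sec:arity}

The definition of $\free\cS$ makes sense for a set $\cS$ of finite structures in any finite relational signature.

\begin{theorem}\label{thm:arity}
Conditions (i)--(iv) of Theorem~\ref{thm:main} are equivalent for every set $\cS$ of finite structures in a finite relational signature of arity at most two. In a signature with two unary symbols and one ternary symbol, there is a set $\cS$ for which (ii) holds and (i) fails.
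\end{theorem}

\begin{proof}
\textit{Arity two.}
Only (iv)$\Rightarrow$(i) needs proof. We may assume that there are $m\geq1$ binary symbols. For distinct $u,v$, let $E(u,v)\in\bZ_2^{2m}$ list the truth values of the binary relations at $(u,v)$ and then at $(v,u)$, and put $E(u,u)=0$. Thus $E(v,u)=E(u,v)^*$, where $*$ exchanges the two halves of a vector.

A scheme now consists of a type, a length, a quantifier-free $1$-type for each level, and two matrices $\phi,\beta$ over $\bZ_2^{2m}$. We require that transposing either matrix applies $*$ to its entries, and that $\beta$ has no zero entry. Put $B(u,v)=\beta(\lambda(u),\lambda(v))$ if $u,v$ are adjacent in the skeleton, and $B(u,v)=0$ otherwise. The formula of Definition~\ref{def:scheme}, together with the $1$-types, then defines a structure $\p(\cD)$.

The arguments of Section~\ref{sec:constrained} only distinguish zero values from nonzero ones, and $1$-types are constant on orbits. So they apply to this $E$. At the end of Lemma~\ref{lem:knot} we take $\beta$ to be the value of $E+E_F$ on the edges of the skeleton, and fill in its unused entries arbitrarily. This value depends only on the levels of the two ends, with one exception. For the skeleton $L((\cK_\omega)_2)$, both $\rho(x_1,x_1)$ and $\kappa(x_1,x_1)$ occur inside level $0$. In that case we restrict to the part coming from a copy of $(\cK_\omega)_2$ inside $\cK_\omega$. This gives a scheme of line type and length $4$, with $\beta(0,0)=\beta(1,1)=\rho(x_1,x_1)$ and $\beta(0,1)=\kappa(x_1,x_1)$.

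In Lemma~\ref{lem:decode}, the only step that compares two nonzero values is~\eqref{eq:clique}. It still holds, because a clique of size four in the skeleton lies in level $0$, so that both sides equal $\beta(0,0)$. The proof of (v)$\Rightarrow$(i) uses only Lemma~\ref{lem:decode} and the skeletons, and is unchanged.

\step{Arity three.}
Fix a noncomputable set $Z\subseteq\omega$. For a graph $\cD$, define a structure $\cM(\cD)$ with unary relations $V,U$ and a ternary relation $P$ as follows. Its elements are the vertices of $\cD$, which form $V$, and two further elements $y_n^e,z_n^e$ for each edge $e$ and each $n\in\omega$. The relation $U$ consists of the $y_n^e$ and $z_n^e$ with $n\in Z$. The relation $P(x,y,z)$ holds when $\{y,z\}=\{y_n^e,z_n^e\}$ for some $e$ and $n$, and either $n=0$ and $x\in e$, or $n>0$ and $x=y_{n-1}^e$. Let $\cS$ be the set of finite structures which do not embed into $\cM(\cK_\omega)$.

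The functor $\cG\mapsto\cM(\cG^\flat)$ satisfies the hypotheses of Lemma~\ref{lem:functor} relative to $Z$. Indeed, from any copy we can enumerate the edges of $\cG^\flat$. We then find its vertices of degree at least three, and the unique path of length at most three between any two of them. For each edge $e$ we find the pairs $\{y_n^e,z_n^e\}$ in turn, and we recognize $y_n^e$ as the member which is the first entry of a triple in $P$. Isomorphisms preserve all of these descriptions. So (ii) holds.

Suppose that (i) holds. Applying the reduction to a computable copy of $\cR$, we obtain a computable $\cM\in\free\cS$ with $\Aut(\cM)\cong\Aut(\cR)$. By Lemma~\ref{lem:random}, no transposition is an automorphism of $\cM$. So whenever $P(x,y,z)$ holds, one of $y,z$ is the first entry of a triple in $P$, as otherwise we could exchange $y$ and $z$.

Suppose that $P(x,y_0,z_0)$ holds for some $x\in V$. Then we can compute an infinite sequence of pairs $\{y_n,z_n\}$ such that $P(y_n,y_{n+1},z_{n+1})$ or $P(z_n,y_{n+1},z_{n+1})$ for each $n$. Every finite part of this configuration embeds into $\cM(\cK_\omega)$, so $n\in Z$ if and only if $U(y_n)$. This contradicts the choice of $Z$.

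So no element of $V$ occurs in a triple. Every other element occurs in at most six triples, since this is true in $\cM(\cK_\omega)$. Hence the graph joining elements that share a triple is locally finite. Let $S_\infty$ act faithfully on $\cM$, as Lemma~\ref{lem:random} allows. If $x$ and $y$ are neighbours, then the orbit of $y$ under the pointwise stabilizer of $s(x)$ is finite, so $s(y)\subseteq s(x)$. Supports are therefore constant on components, and some component has nonempty support. Exchanging translates of this component as in Lemma~\ref{lem:noknot}, we obtain two nontrivial automorphisms that move no common element. This contradicts Lemma~\ref{lem:random}.
\end{proof}

The ternary example separates only the effective condition from the others. We do not know whether the others can be separated.

\begin{question}
Are conditions (ii)--(iv) of Theorem~\ref{thm:main} equivalent in every finite relational signature?
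\end{question}

\end{document}
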